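\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}

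\begin{document}

\title{Duke's theorem for cubic fields via Chebyshev's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Einsiedler, Lindenstrauss, Michel and Venkatesh that packets of periodic torus orbits become uniformly distributed in the space of three-dimensional lattices. We also prove its adelic form over any number field.

Subconvexity and local harmonic analysis are replaced by the identity $\log=1*\Lambda$, the prime number theorem and H\"older's inequality. No sieve is needed. Measure classification is used as in the original proof.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical perspective}
Following work of Linnik and Skubenko, Duke \cite{Duke} proved that the closed geodesics attached to the ideal classes of a real quadratic field equidistribute on the modular surface. Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV} proved the cubic analogue. They evaluated the averages of Eisenstein series over a packet asymptotically, using subconvex bounds for cubic Dedekind $\zeta$-functions and estimates for matrix coefficients on buildings. The measure classification of Einsiedler, Katok and Lindenstrauss \cite{EKL} then identified the limit.

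We show that textbook number theory is enough to verify the hypotheses of that classification.

\subsection{Statement of results}
Let $H\subset\PGL_3(\R)$ be the diagonal subgroup, with a fixed Haar measure, and let
$$X_3=\PGL_3(\Z)\backslash\PGL_3(\R)=\SL_3(\Z)\backslash\SL_3(\R).$$
A periodic orbit $xH$ has a discriminant $\disc(xH)$ and lies in a finite union $Y_{xH}$ of periodic orbits, called its packet. The definitions are recalled in \S\ref{packets}. The following is \cite[Theorem 1.4]{ELMV}.

\begin{Theorem}\label{main}
The packets partition the periodic $H$-orbits, and the orbits of one packet share their volume and discriminant. If $\disc(x_iH)\to\infty$, then
\begin{enumerate}
\item $\vol(Y_{x_iH})=\disc(x_iH)^{1/2+o(1)}$;
\item the packets $Y_{x_iH}$ become uniformly distributed in $X_3$.
\end{enumerate}
Moreover, the union $Y(V)$ of the periodic orbits of volume $V$ becomes uniformly distributed as $V\to\infty$ through values with $Y(V)\neq\emptyset$.
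\end{Theorem}

The adelic versions of (1) and (2) are Theorems \ref{volumes} and \ref{adelic}.

\subsection{About the proof; connection to existing work}
The passage from Eisenstein series to non-escape of mass and positive entropy, and from there to equidistribution, is the strategy of \cite{ELMV}.

The closest later work is a preprint of OpenAI \cite{OAI}. It is stated for totally real fields of prime degree at least five, but its method applies to cubic fields too. Two ideas that we use appear there. First, an upper bound for ideal counts that retains the residue of $\zeta_K$ can replace subconvexity. Second, non-maximal orders can be handled by deleting the bad Euler factors and bounding a small moment of the local norm. Our argument is simpler than that of \cite{OAI} in four respects.
\begin{enumerate}
\item Shiu's sieve bound \cite{Shiu} is not used. Once the small primes are counted among the bad ones, Chebyshev's identity and the prime number theorem give the required bound in one line, namely \eqref{cheb}.
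\item Stark's zero-free region and his descent of exceptional zeros \cite{Stark} are not used. For cubic fields the residue can be read off from the Hadamard product (Lemma \ref{residue}).
\item There are no weighted ideal sums, no archimedean orbital integrals, and no separate estimates for the cusp and for small balls. All bad places, finite or infinite, enter through one additive integral, and the outcome is one inequality (Proposition \ref{key}).
\item Positive entropy is deduced directly from that inequality, without the criterion of \cite{ELMV1}.
\end{enumerate}

The individual devices are classical. The unfolding is Hecke's, in Tate's form. Bounding multiplicative sums through $\log=1*\Lambda$ is a standard method; see \cite[Chapter 0]{HT}. Lemma \ref{residue} rests on the principle, used by Heilbronn and Stark, that zeros are repeated in the Galois closure. The return-time partition in \S\ref{sec:entropy} is modelled on Ma\~n\'e's \cite{Mane}. In \S\ref{sec:adelic}, the unipotent case follows the outline of \cite{ELMV}, and the recurrence argument is the one familiar from dynamical proofs of Borel's density theorem.

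\subsection{Scope of the method}
We do not simplify the measure classification, which both earlier proofs also quote. Like those proofs, ours gives no rate of equidistribution. It does not recover the power-saving asymptotic for Eisenstein series in \cite{ELMV}.

\subsection{Organization of the paper}
Section \ref{sec:overview} is an overview, and \S\ref{sec:sets} contains the definitions. The arithmetic occupies \S\S\ref{sec:local}--\ref{sec:eis}, and entropy is treated in \S\ref{sec:entropy}. Theorem \ref{main} is proved in \S\ref{sec:main}. A reader who wants only that theorem may take $F=\Q$ throughout and stop there. The adelic theorem is proved in \S\ref{sec:adelic}, and the appendix states the rigidity theorems that we quote.

\section{An overview of the proof for maximal orders}\label{sec:overview}

This section is only a guide. We aim to show that, for any limit of packet measures, a random lattice has a nonzero vector in $\Omega\subset\R^3$ with probability $O(\vol\Omega)$. Small balls about $0$ then rule out escape of mass. Thin neighbourhoods of the $H$-invariant surfaces $z_1z_2z_3=\mathrm{const}$ rule out zero entropy.

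For the maximal order of a field $K$ of discriminant $D$, the values of $|z_1z_2z_3|$ on the nonzero lattice vectors of the packet are the numbers $\N\fa/\sqrt D$. The bound we want amounts to
$$\sum_{y\le \N\fa\le e^{\eps}y}\frac1{\N\fa}\ll\eps\kappa
\qquad (y\approx\sqrt D,\quad \kappa=\operatorname{res}_{s=1}\zeta_K).$$
By Chebyshev's identity, the left side is at most
$$\frac1{\log y}\sum_{\N\fb\le D}\frac1{\N\fb}\sum_{\fd:\ y\le \N\fb\fd\le e^\eps y}\frac{\Lambda(\fd)}{\N\fd}.$$
At most three primes of $K$ lie over a rational prime. So, apart from the small primes, the inner sum is $O(\eps)$ by the prime number theorem for $\Q$. The outer sum is $O(\kappa\log D)$, and the logarithms cancel. The small primes are removed beforehand at no cost, because their contribution is exactly an average against additive Haar measure.

\section{Homogeneous toral sets and packets}\label{sec:sets}

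\subsection{Definitions}
Fix a number field $F$, on which all constants may depend. Let $\A$ be its adele ring and $C_F$ its idele class group. The absolute value $|\cdot|_v$ is the module of $F_v$. For finite $v$, let $\cO_v$ be the ring of integers and $q_v$ the size of the residue field. We write $D_K$ for the absolute discriminant of a number field $K$. Vectors are rows. Put
$$X=\PGL_3(F)\backslash\PGL_3(\A),\qquad \tilde X=\GL_3(F)\backslash\GL_3(\A).$$

The anisotropic maximal tori $\T\subset\PGL_3$ correspond to the cubic field extensions $K\subset M_3(F)$ of $F$, with $\T(F)=K^\times/F^\times$. Such a field and an element $g\in\GL_3(\A)$ define a \emph{homogeneous toral set} $Y=\T(F)\backslash\T(\A)g\subset X$. Let $\mu_Y$ be its Haar probability measure.

Put $K_v=K\otimes_FF_v$ and $A_v=g_v^{-1}K_vg_v$. Call a basis $f_1,f_2,f_3$ of $A_v$ \emph{normalized} if it is an $\cO_v$-basis of the order $A_v\cap M_3(\cO_v)$ (for finite $v$), or is orthonormal for the Hilbert--Schmidt norm (for infinite $v$). Using such a basis, set
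$$D_v=\disc_v(Y)=|\det(\tr f_if_j)|_v^{-1}\ge1,\qquad D=\disc(Y)=\prod_vD_v .$$
In \cite[\S4.2]{ELMV} the discriminant is defined through the Killing form, which is $6\tr(ff')$ on traceless matrices. With our absolute values, the two definitions therefore differ by bounded factors at a fixed finite set of places.

For a fixed compact neighbourhood $\Omega_0$ of $1$ in $\PGL_3(\A)$, let $\vol(Y)^{-1}$ be the measure of $\{t\in\T(\A):g^{-1}tg\in\Omega_0\}$, where $\T(F)\backslash\T(\A)$ has mass one. By a covering argument, changing $\Omega_0$ changes $\vol(Y)$ by a bounded factor.

The next two statements are \cite[Theorem 4.8]{ELMV} for $\PGL_3$ and \cite[Theorem 4.9]{ELMV}.

\begin{Theorem}\label{volumes}
For every $\eps>0$ one has $D^{1/2-\eps}\ll_\eps\vol(Y)\ll_\eps D^{1/2+\eps}$.
\end{Theorem}

\begin{Theorem}\label{adelic}
Let $Y_i$ be homogeneous toral sets with $\disc(Y_i)\to\infty$. Assume that, for some place $v$, either $\disc_v(Y_i)\to\infty$ or all the tori split at $v$. Then every weak$^*$ limit of the $\mu_{Y_i}$ is a probability measure, is invariant under $\SL_3(\A)$, and is supported on one orbit of its stabilizer.
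\end{Theorem}

\subsection{Packets}\label{packets}
Let $F=\Q$, so that $X_3=X/\PGL_3(\hat\Z)$. Let $x=\SL_3(\Z)g$ have a periodic $H$-orbit. The lattice $\SL_3(\Z)\cap gHg^{-1}$ spans a $\Q$-algebra $K$ for which $g^{-1}K_\infty g$ is the diagonal algebra. As this lattice consists of units and has rank two, $K$ is a field. Let $Y$ be the toral set of $(K,g)$. Then $\disc(xH):=\disc(Y)$ is the discriminant of the order $K\cap M_3(\Z)$. The \emph{packet} $Y_{xH}$ is the image of $Y$ in $X_3$.

The map $t\mapsto tg$ identifies the packet with the compact group
$$\T(\Q)\backslash\T(\A)/(\T(\A_f)\cap\PGL_3(\hat\Z)).$$
Indeed, if $t'g=\gamma tgk$ with $\gamma$ rational and $k\in\PGL_3(\hat\Z)$, the real component shows that $\gamma\in\T(\Q)$, and then $k\in\T(\A_f)$. The $H$-orbits correspond to the cosets of an open subgroup, the image of $\T(\R)$. So they are compact, finite in number and of equal volume, and $\mu_Y$ projects to the normalized volume on $Y_{xH}$. Taking $\Omega_0=\Omega_\infty\times\PGL_3(\hat\Z)$ shows that $\vol(Y_{xH})\asymp\vol(Y)$.

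Another point of the packet has a real representative $g'=\gamma tgk$, and its toral set is $Yk$. It therefore has the same packet and the same discriminant. This proves the first sentence of Theorem \ref{main}.

\subsection{Measure normalizations}
Return to general $F$. Choose Haar measures on the $F_v$ giving mass one to each $\cO_v$ and to $\A/F$. On $K_v$ use
$$dt_v=|\det(\tr e_ie_j)|_v^{1/2}\,da_1\,da_2\,da_3,\qquad t_v=\textstyle\sum a_je_j .$$
This does not depend on the basis $(e_j)$. By the product formula, $\A_K/K$ has mass one.

Let $d^*c$ and $d^*t$ be the Haar measures on $C_F$ and $C_K$ that the module sends to $dy/y$. A finite measure $\mu$ on $X$ lifts to the measure
$$\tilde\mu(f)=3\int_X\int_{C_F}f(xc)\,d^*c\,d\mu(x)$$
on $\tilde X$. The restriction of $\tilde\mu$ to $1\le|\det x|\le e$ projects to $\mu$, and $\tilde\mu_Y$ is the image of $d^*t$ under $t\mapsto tg$.

Given a finite set $S_0$ of places containing the infinite ones, we put
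$$S=S_0\cup\{v:D_v>1\},\qquad q_S=\prod_{v\in S,\ v\nmid\infty}q_v .$$
For finite $v$, the number $D_v$ is a power of $q_v$ and is at least the local discriminant of $K/F$. Hence
\begin{equation}\label{sizes}
q_S\ll_{S_0}D,\qquad D_K\ll D,\qquad 2^{|S|}\ll_{S_0,\eps}D^\eps .
\end{equation}
For $v\notin S$ the order $A_v\cap M_3(\cO_v)$ has unit discriminant. It therefore equals $g_v^{-1}\cO_{K,v}g_v$, where $\cO_{K,v}$ is the maximal order, and $\cO_{K,v}$ has mass one.

Let $\zeta_K^S$ be $\zeta_K$ without its Euler factors over $S$, and let $\kappa_S$ be its residue at $1$. The class number formula, in Tate's form, says that on $\A_K^\times$
\begin{equation}\label{cnf}
d^*t=\frac1{\kappa_S}\,\frac{dt_S}{|t_S|}\,d^\times t^S .
\end{equation}
Here $t=t_St^S$ is split into its components over $S$ and away from $S$, and $d^\times t^S$ gives $\prod_{v\notin S}\cO_{K,v}^\times$ mass one.

\section{Local theory: the norm form}\label{sec:local}

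For $z\in F_v^3$ put
$$P_v(z)=|\det(zf_1,zf_2,zf_3)|_v\,|\det(\tr f_if_j)|_v^{-1/2}.$$
This does not depend on the basis $(f_j)$ of $A_v$, even if the basis is taken over an algebraic closure $\bar F_v$. Take $f_j=g_v^{-1}e_jg_v$, with $(e_j)$ a basis of $K/F$. The product formula then gives
\begin{equation}\label{product}
\prod_vP_v(\xi t_vg_v)=|\det(tg)|\qquad(0\ne\xi\in F^3,\ t\in\A_K^\times).
\end{equation}

\begin{Lemma}\label{local}
Let $\Omega\subset F_v^3$ be compact. Then $P_v\ll_\Omega D_v^{1/2}$ on $\Omega$, and
$$\int_\Omega P_v(z)^{-1/6}\,dz\ll_\Omega D_v^{-1/36}.$$
For $\Omega=\cO_v^3$ the implied constants may be taken to be $1$ and $2$ respectively.
\end{Lemma}

\begin{proof}
Let $(f_j)$ be a normalized basis. The first bound is then immediate.

Choose $u\in\SL_3(\bar F_v)$ with $u^{-1}A_vu$ diagonal. Let $u_j$ be its columns, and put $h=\|u_1\|\|u_2\|\|u_3\|$, using the sup norm. The idempotents $p_j=uE_{jj}u^{-1}$ form a basis of $A_v\otimes\bar F_v$ with $\tr p_ip_j=\delta_{ij}$. Consequently
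$$P_v(z)=\prod_j|zu_j|_v,\qquad
p_1\wedge p_2\wedge p_3=\lambda\,f_1\wedge f_2\wedge f_3\quad\text{with }|\lambda|_v=D_v^{1/2}.$$
By Cramer's rule the entries of $p_j$ are $O(h)$, while some coordinate of $f_1\wedge f_2\wedge f_3$ is $\gg1$. So $D_v^{1/2}\ll h^3$, with constant $1$ if $v$ is finite.

To integrate $|zu_j|_v^{-1/2}$, begin with the coordinate $z_i$ that has the largest coefficient. Then $|zu_j|_v=\|u_j\|\,|z_i-\alpha|_v$ with $\alpha\in\bar F_v$. Replacing $\alpha$ by a nearest point of $F_v$ does not increase $|z_i-\alpha|_v$. Hence $\int_\Omega|zu_j|_v^{-1/2}dz\ll_\Omega\|u_j\|^{-1/2}$. For $\Omega=\cO_v^3$ the constant is $\int_{\cO_v}|a|_v^{-1/2}da=1+q_v^{-1/2}\le2$. H\"older's inequality now gives
$$\int_\Omega P_v^{-1/6}\le\prod_j\Bigl(\int_\Omega|zu_j|_v^{-1/2}dz\Bigr)^{1/3}\ll_\Omega h^{-1/6}\ll D_v^{-1/36}.\qedhere$$
\end{proof}

\section{Eisenstein series: an upper bound}\label{sec:eis}

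All ideals in this section are integral and nonzero.

\begin{Lemma}\label{residue}
Let $R\ge3$ satisfy $D_Kq_S\le R^3$. Then, with constants depending only on $F$,
$$\sum_{\N\fa\le R,\ (\fa,S)=1}\frac1{\N\fa}\ll\kappa_S\log R
\qquad\text{and}\qquad \kappa_S\ll(\log R)^{[K:\Q]},$$
where $\fa$ runs over ideals of $K$.
\end{Lemma}

\begin{proof}
Let $L^*$ be a completed Hecke $L$-function of a primitive ray class character, multiplied by $s(s-1)$ if the character is trivial. Hadamard's factorization \cite[Theorem 5.6]{IK} gives
\begin{equation}\label{had}
\frac{d}{d\sigma}\log|L^*(\sigma)|=\sum_{L^*(\rho)=0}\Re\frac1{\sigma-\rho}\qquad(\sigma>1),
\end{equation}
and every term is positive.

Let $M$ be the Galois closure of $K/F$. It equals $K$ or the compositum of two conjugates of $K$, so $D_M\le D_K^4$. It is cyclic cubic over a field $E$ with $[E:F]\le2$. If $\chi$ is a nontrivial character of $M/E$, then
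$$\zeta_M=\zeta_E\,L(\chi)L(\bar\chi),\qquad
\zeta_K=\begin{cases}\zeta_F\,L(\chi)L(\bar\chi)&\text{if }E=F,\\ \zeta_F\,L(\chi)&\text{if }E\ne F.\end{cases}$$

Put $\eta=b/\log R$, with $b>0$ a small constant. For each nontrivial zero $\rho$ of $L(\chi)$, put $w_\rho=\eta/(1+\eta-\rho)$. The zeros of $\zeta_M$ include the zeros $\rho$ of $L(\chi)$ and, in addition, the zeros $\bar\rho$ of $L(\bar\chi)$. Since $\zeta_M$ decreases on $(1,\infty)$, formula \eqref{had} for $\zeta_M$ at $1+\eta$ gives
$$2\sum_\rho\Re w_\rho\le\eta\Bigl(\frac1\eta+\frac12\log D_M+O(1)\Bigr)\le\frac43$$
if $b$ is small enough. Integrating \eqref{had} for $L(\chi)$ over $[1,1+\eta]$, we get
$$\Bigl|\frac{L^*(1,\chi)}{L^*(1+\eta,\chi)}\Bigr|=\prod_\rho|1-w_\rho|\ge\prod_\rho(1-\Re w_\rho)\ge1-\sum_\rho\Re w_\rho\ge\frac13 .$$
Thus $|L(1+\eta,\chi)|\ll|L(1,\chi)|$, and so $\eta\zeta_K(1+\eta)\ll\kappa:=\operatorname{res}_{s=1}\zeta_K$.

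For $q\ge2$ one has $(1-q^{-1-\eta})/(1-q^{-1})\le q^\eta$. Removing the Euler factors over $S$ therefore gives $\eta\zeta_K^S(1+\eta)\ll q_S^{3\eta}\kappa_S\ll\kappa_S$. The sum in the lemma is at most $R^\eta\zeta_K^S(1+\eta)$, which proves the first bound.

By \eqref{had}, the function $L^*$ attached to $\zeta_K$ increases on $[1,\infty)$. Hence $\kappa_S\le\kappa\ll\eta\zeta_K(1+\eta)\ll\eta^{-[K:\Q]}$.
\end{proof}

\subsection{Test functions}
Let $\Phi=\prod_v\Phi_v$ be a function on $\A^3$. We assume that each $\Phi_v$ is nonnegative, continuous and compactly supported, and is the indicator of $\cO_v^3$ for almost all $v$. Its Siegel--Eisenstein series is
$$E_\Phi(x)=\sum_{0\ne\xi\in F^3}\Phi(\xi x)\qquad(x\in\tilde X).$$
Let $\phi\in C_c(C_F)$ be nonnegative, nonzero and $\cO_v^\times$-invariant for almost all $v$. Let $S_0$ contain the infinite places and the exceptional places of $\Phi$ and $\phi$.

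For an ideal $\fn$ of $F$ prime to $S_0$, define $\phi(c\fn)$ by representing $\fn$ by an idele that is $1$ on $S_0$. This idele has module $1/\N\fn$. With $\Lambda$ the von Mangoldt function,
\begin{equation}\label{pnt}
\sum_{(\fn,S_0)=1}\frac{\Lambda(\fn)}{\N\fn}\phi(c\fn)\longrightarrow\int\phi\,d^*c\qquad\text{as }|c|\to\infty .
\end{equation}
For a character times a function of the module, this is Hecke's prime number theorem for the \emph{fixed} field $F$ \cite[Chapter XV]{Lang}. The general case follows by uniform approximation. For Theorem \ref{main} we need only $F=\Q$ and $\phi$ a function of the module, where \eqref{pnt} is the ordinary prime number theorem.

When $|c|$ is bounded above, only finitely many primes contribute to \eqref{pnt}. After adding these to $S_0$, the sum is at most $2\int\phi$ for \emph{every} $c$. Fix such an $S_0$; it does not depend on $Y$.

For an ideal $\fd$ of $K$, write $\phi(c\fd)$ for $\phi(c\,\N_{K/F}\fd)$. The sum of $\Lambda(\fd)$ over the ideals of relative norm $\fn$ is at most $3\Lambda(\fn)$. Therefore
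\begin{equation}\label{primes}
\sum_{(\fd,S)=1}\frac{\Lambda(\fd)}{\N\fd}\phi(c\fd)\le6\int\phi\qquad\text{for all }c\in C_F .
\end{equation}

\begin{Proposition}\label{key}
There is a constant $C$, depending only on $F$, such that for all $\Phi$ and $\phi$ as above
$$\limsup_{\disc(Y)\to\infty}\int_{\tilde X}E_\Phi(x)\,\phi(\det x)\,|\det x|\,d\tilde\mu_Y(x)\le C\int_{\A^3}\Phi\int_{C_F}\phi .$$
\end{Proposition}

\begin{proof}
Call the integral $I$, and fix $0\ne\xi\in F^3$, so that $F^3=\xi K$. For $v\notin S$, the lattice $\cO_v^3g_v^{-1}$ is an $\cO_{K,v}$-module, and so is free of rank one. Multiplying $g$ on the left by an idele of $K$ does not change $\tilde\mu_Y$. We may therefore assume that
$$\xi\,\cO_{K,v}\,g_v=\cO_v^3\quad(v\notin S),\qquad|\det g|=1 .$$
The map $t\mapsto\xi tg$ from $\A_K$ to $\A^3$ then preserves measure, globally and at each $v\notin S$. Hence so does its $S$-part $t_S\mapsto z=\xi t_Sg_S$. Unfolding and using \eqref{cnf}, we obtain
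\begin{equation}\label{unfold}
I=\int_{\A_K^\times}\Phi(\xi tg)\phi(\det tg)|t|\,d^*t
=\frac1{\kappa_S}\int_{F_S^3}\Phi_S(z)\sum_{\fa}\frac{\phi(c_z\fa)}{\N\fa}\,dz,
\end{equation}
where $c_z=\det(t_Sg)$. Here and below, ideals are ideals of $K$ prime to $S$.

For $v\notin S$ we have $P_v(\xi g_v)=1$, so \eqref{product} gives $|c_z|=\prod_{v\in S}P_v(z_v)$. By Lemma \ref{local}, the nonzero terms in \eqref{unfold} have $\N\fa\asymp_\phi|c_z|\ll_{\Phi,\phi}D^{1/2}$. For large $D$ they thus have $\N\fa\le D$.

Put $Z=\sum_{\N\fb\le D}1/\N\fb$. Chebyshev's identity $\log\N\fa=\sum_{\fb\fd=\fa}\Lambda(\fd)$ and \eqref{primes} give
\begin{equation}\label{cheb}
\sum_{\N\fa\le D}\frac{\log\N\fa}{\N\fa}\phi(c_z\fa)
\le\sum_{\N\fb\le D}\frac1{\N\fb}\sum_{\fd}\frac{\Lambda(\fd)}{\N\fd}\phi(c_z\fb\fd)\le6Z\int\phi .
\end{equation}
Comparing $\N\fa$ with $D^{1/12}$ shows that $1\le12\log\N\fa/\log D+D^{1/72}\N\fa^{-1/6}$. The sum in \eqref{unfold} is therefore at most
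$$\frac{72Z}{\log D}\int\phi+O_\phi\bigl(ZD^{1/72}|c_z|^{-1/6}\bigr).$$
Integrating over $z$ with Lemma \ref{local}, we find
$$I\le\frac{Z}{\kappa_S\log D}\Bigl(72\int\Phi\int\phi+O_{\Phi,\phi}\bigl(2^{|S|}D^{-1/72}\log D\bigr)\Bigr).$$
By \eqref{sizes}, the error term tends to zero, and Lemma \ref{residue} applies with $R=D$ once $D$ is large. It bounds the first factor in terms of $F$ alone.
\end{proof}

\section{Entropy}\label{sec:entropy}

Let $\Sigma$ be a finite set of places containing the infinite ones, and let $v\in\Sigma$. Let $G=\prod_{w\in\Sigma}\SL_3(F_w)$, and let $\Gamma\subset\SL_3(F)$ be a congruence lattice in $G$. Call a probability measure $\nu$ on $\Gamma\backslash G$ \emph{diffuse} if, for every compact $B\subset G$ and every $0\ne\xi\in F^3$,
$$\nu\{\Gamma g:\ g\in B,\ \xi g_v\in\Omega\}\ll_{\nu,B,\xi}\vol(\Omega)\qquad\text{for all Borel }\Omega\subset F_v^3 .$$
For $z\in F_v^3$ write $\pi(z)=z_1z_2z_3$.

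\begin{Lemma}\label{entropy}
Let $H_0\subset\SL_3(F_v)$ be a closed group of diagonal matrices, and let $a\in H_0$ have entries of distinct absolute values. If $\nu$ is diffuse and $H_0$-invariant, then $a$ has positive entropy on almost every $H_0$-ergodic component of $\nu$.
\end{Lemma}

\begin{proof}
If the components of entropy zero had positive total weight, their average would be a diffuse invariant measure of entropy zero. So it is enough to prove $h_\nu(a)>0$.

Choose a compact set $B\subset G$ that maps bijectively to a set $W\subset\Gamma\backslash G$ of positive measure, and let $s:W\to B$ be the inverse map. For $x\in W$, let $r=r(x)$ be the first return time to $W$ under $a$, and put
$$\gamma(x)=s(x)\,a^{r}\,s(xa^{r})^{-1}\in\Gamma\cap Ba^{r}B^{-1}.$$
Let $\mathcal P$ be the partition into the complement of $W$ and the level sets of $(r,\gamma)$. For given $r$ there are $e^{O(r)}$ values of $\gamma$, because $\Gamma$ is discrete and the powers of a compact set grow at most exponentially. Also $\int_Wr\,d\nu\le1$ by Kac's lemma. Hence $\mathcal P$ has finite entropy.

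Let $\mathcal P_n=\bigvee_{|j|\le n}\mathcal Pa^{j}$. Suppose that $x\in W$ and $y\in\mathcal P_n(x)$, and put $h=s(x)^{-1}s(y)$. During $[-n,n]$ the two points visit $W$ at the same times, with the same values of $\gamma$. At each such time $j$, therefore,
$$a^{-j}ha^j=s(xa^j)^{-1}s(ya^j)\in B^{-1}B .$$
By the ergodic theorem, for almost every $x\in W$ and all large $n$ there are visits in both $[n/2,n]$ and $[-n,-n/2]$. The off-diagonal entries of $h_v$ are then $O(\eps)$, where $\eps=e^{-bn}$ and $b=b(a)>0$. Since $h_v$ is bounded and $\det h_v=1$, for a fixed $\xi\neq0$ we get
$$\bigl|\pi(\xi s(y)_v)-\pi(\xi s(x)_v)\bigr|_v\ll\eps .$$

In a bounded region, a set of the form $\{z:|\pi(z)-\beta|_v\ll\eps\}$ has volume $O(\eps^{1/3})$. Indeed, either $|z_1|_v\le\eps^{1/3}$, or $|z_2|_v\le\eps^{1/3}$, or $z_1$ and $z_2$ confine $z_3$ to a set of measure $O(\eps^{1/3})$. Diffuseness now gives $\nu(\mathcal P_n(x))\ll e^{-bn/3}$. By Fatou's lemma,
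$$h_\nu(a)\ge\lim_{n\to\infty}\frac1{2n+1}\int-\log\nu(\mathcal P_n(x))\,d\nu(x)\ge\frac{b\,\nu(W)}6>0.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{volumes} and Theorem \ref{main}}\label{sec:main}

\subsection{Proof of Theorem \ref{volumes}}
Let $S_0$ be the set of infinite places, and put
$$\tilde\Omega=\prod_{v\mid\infty}\{h:\|h-1\|_{\mathrm{HS}}\le\tfrac12\}\times\prod_{v\nmid\infty}\GL_3(\cO_v).$$
The integral of $1_{\tilde\Omega}$ over the centre is a bounded, compactly supported function on $\PGL_3(\A)$, bounded below near $1$. So $\vol(Y)^{-1}$ is comparable to the $d^*t$-measure of $\{t\in\A_K^\times:g^{-1}tg\in\tilde\Omega\}$. We compute this measure by \eqref{cnf}.

In a normalized basis, an infinite place contributes $\asymp D_v^{-1/2}$. A finite place $v\in S$ contributes the measure of the units of $A_v\cap M_3(\cO_v)$. This order has measure $D_v^{-1/2}$. It is a product of at most three local rings, so its units make up at least $1/8$ of it. Thus
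$$\vol(Y)=\kappa_S\,D^{1/2}\,2^{O(|S|)}.$$
Apply Lemma \ref{residue} with $R$ a large constant times $D$. The sum there is at least $1$, so $(\log R)^{-1}\ll\kappa_S\ll(\log R)^{O(1)}$. Together with \eqref{sizes}, this proves the theorem.\qed

\subsection{Proof of Theorem \ref{main}}
Assertion (1) follows from Theorem \ref{volumes} and \S\ref{packets}.

For (2), let $\nu_i$ be the normalized volume on $Y_{x_iH}$. View $X_3$ as the space of unimodular lattices. Then $\tilde X/\GL_3(\hat\Z)$ is the space of all lattices $y^{1/3}L$, with $L\in X_3$ and $y>0$, and $\tilde\mu_{Y_i}$ projects to $\nu_i\otimes dy/y$.

Let $\Omega\subset\R^3$ be an open cube. Apply Proposition \ref{key} with $\Phi=f\otimes1_{\hat\Z^3}$, where $f\ge1$ near $\bar\Omega$ and $\int f\le2\vol\Omega$. Take for $\phi$ a function of $y$ supported in a short enough interval $[1,1+\eps]$. We obtain
\begin{equation}\label{hit}
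\limsup_{i\to\infty}\nu_i\{L:\ L\setminus\{0\}\text{ meets }\Omega\}\le2C\vol(\Omega).
\end{equation}
Small cubes about $0$ and Mahler's criterion show that any weak$^*$ limit $\nu$ is a probability measure. It is $H$-invariant. The set in \eqref{hit} is open, so $\nu$ satisfies the same bound for cubes, and hence for all Borel sets by covering. Thus $\nu$ is diffuse. By Lemma \ref{entropy} and Theorem \ref{ekl}, almost every ergodic component of $\nu$ under the positive diagonal group is Haar measure. This proves (2).

Finally, $Y(V)$ is a union of packets, and there are only finitely many of them. Indeed, by Minkowski's theorem the stabilizer of an orbit of volume $V$ provides a non-scalar $\gamma\in\SL_3(\Z)\cap K$ with eigenvalues $O_V(1)$. Its characteristic polynomial is irreducible and belongs to a finite set. By the finiteness of the set of ideal classes of $\Z[\gamma]$, there are finitely many such $\gamma$ up to conjugacy. Each determines $K=\Q[\gamma]$, and hence at most six orbits.

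By Theorem \ref{volumes}, every packet in $Y(V)$ has discriminant $\gg V$. The normalized volume on $Y(V)$ is an average of the measures of these packets, so it tends to Haar measure by (2).\qed

\section{Proof of Theorem \ref{adelic}}\label{sec:adelic}

No further estimates are needed. Suppose that $\mu_{Y_i}\to\mu$, so that $\tilde\mu_{Y_i}\to\tilde\mu$.

\subsection{Reduction to $\SL_3$}
If $\Phi\ge1$ near $0$, the set of $x\in\tilde X$ with $1\le|\det x|\le e$ and $E_\Phi(x)<1$ is relatively compact, by Mahler's criterion. Since $\int\Phi$ can be arbitrarily small, Proposition \ref{key} shows that $\mu$ is a probability measure.

The integrand in Proposition \ref{key} is continuous and nonnegative, so the bound holds for $\tilde\mu$. Disintegrate $\tilde\mu=\int\nu_c\,d\lambda(c)$ into probability measures on the fibres of $\det:\tilde X\to C_F$. As $\phi$ is arbitrary,
$$|c|\,\nu_c(E_\Phi)\,d\lambda(c)\le C\Bigl(\int\Phi\Bigr)d^*c .$$
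Compare densities with respect to $\lambda$, discarding the part of $d^*c$ that is singular to $\lambda$. Let $\Phi$ run over a countable family of close majorants of boxes. For almost every $c$, a covering argument gives
\begin{equation}\label{fibre}
\nu_c\{x:\ (F^3\setminus\{0\})x\text{ meets }\Omega\}\ll_c\vol(\Omega)\qquad\text{for all Borel }\Omega\subset\A^3 .
\end{equation}
The involution $x\mapsto{}^tx^{-1}$ permutes the toral sets and preserves discriminants. So \eqref{fibre} also holds for the image of $\nu_c$ under it. A right translation, which preserves both bounds up to constants, identifies the fibre with $\SL_3(F)\backslash\SL_3(\A)$.

We shall show that almost every $\nu_c$ is Haar measure. This suffices. Indeed, $\mu$ is then $\SL_3(\A)$-invariant, so it is determined by its image under $\det$ in the compact group $C_F/C_F^3$. The image of $\mu_{Y_i}$ is Haar measure on a coset of a closed subgroup. Such measures are exactly the probability measures whose Fourier coefficients all have modulus $0$ or $1$, so the image of $\mu$ is also one, say for the subgroup $Q$. Then $\mu$ is invariant under $\det^{-1}(Q)$ and is supported on one orbit of this group.

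\subsection{Invariance}
Pass to a subsequence along which normalized bases of the local algebras converge, at $v$ and at one infinite place $w$. From now on, $A_v$ and $A_w$ denote the limit algebras. They are commutative and three-dimensional, and their units preserve $\tilde\mu$. So their elements of determinant one preserve almost every $\nu_c$.

A limit algebra without nonzero nilpotents is diagonalizable over the algebraic closure, and so has a nondegenerate trace form. Hence $A_v$ contains a nonzero nilpotent if $\disc_v(Y_i)\to\infty$. If instead the tori split at $v$, then all elements of $A_v$ have their eigenvalues in $F_v$. Replace $v$ by $w$ if $w$ is complex or $A_w$ contains a nonzero nilpotent. After a right translation of $\nu_c$, we are in one of three cases.
\begin{enumerate}
\item[(U)] $A_v$ contains a matrix $n\ne0$ with $n^2=0$.
\item[(R)] $A_v$ is the diagonal algebra, $w$ is real, and $A_w\cong\R^3$ or $\R\times\C$.
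\item[(C)] $A_v$ is the diagonal algebra and $v$ is complex.
\end{enumerate}

Let $p\le\infty$ be the place of $\Q$ below $v$, and let $\Sigma$ consist of the places over $p$ and $\infty$. In case (U) put $H_0=1+F_vn$. Otherwise let $H_0$ be the diagonal subgroup of $\SL_3(\Q_p)\subset\SL_3(F_v)$. Let $\fh$ be the Lie algebra of $H_0$.

By strong approximation, the quotient of $\SL_3(F)\backslash\SL_3(\A)$ by a compact open subgroup away from $\Sigma$ is a space $\Gamma\backslash G$ as in \S\ref{sec:entropy}. It is enough to show that the image $\nu$ of $\nu_c$ in each such quotient is Haar measure. By \eqref{fibre}, both $\nu$ and its transpose-inverse image are diffuse.

Over a general field, positive entropy alone does not suffice. For $F=\Q(i)$, a counterexample is the Haar measure of $\SL_3(\Z)\backslash\SL_3(\R)$, averaged over the unitary diagonal matrices. The next lemma excludes all intermediate groups.

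Regard $\fg=\mathfrak{sl}_3(F)$ as a Lie algebra over $\Q$. For $g\in G$, let $\fl_g$ be the smallest $\Q$-subalgebra of $\fg$ with $g_v\fh g_v^{-1}\subset\fl_g\otimes\Q_p$. It takes countably many values, and $\fl_{\gamma g}=\gamma\fl_g\gamma^{-1}$ for $\gamma\in\Gamma$.

\begin{Lemma}\label{generic}
For $\nu$-almost every $\Gamma g$ one has $\fl_g=\fg$.
\end{Lemma}

\begin{proof}
Write $\fl=\fl_g$. By diffuseness, we may discard countably many conditions that each confine some $\xi g_v$ or $\xi\,{}^tg_v^{-1}$, with $0\ne\xi\in F^3$, to a null set.

\emph{The $F$-span of $\fl$ is $\fg$.} If $\fl$ preserves a line $F\xi$, then $\xi g_v$ is an eigenvector of $\fh$, which is such a condition. Invariant planes are excluded by duality. If $F\fl$ is irreducible but not absolutely irreducible, its commutant is a cubic field $K'$ containing $\fl$. This is impossible in case (U). In the other cases $g_v$ diagonalizes $K'$, so $K'$ and $\xi$ determine $\pi(\xi g_v)$ up to sign. This is again a null condition. The only proper absolutely irreducible subalgebras of $\mathfrak{sl}_3$ are the forms of $\mathfrak{so}_3$. These contain no nilpotent of rank one and no two-dimensional torus. Hence $F\fl=\fg$ almost surely.

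For an algebraically closed field $k\supset\Q$, we have $\fg\otimes k=\bigoplus_{\sigma:F\to k}\fg_\sigma$ with $\fg_\sigma=\mathfrak{sl}_3(k)$. The algebra $\fl_k=\fl\otimes k$ projects onto each summand, so $\fl_k\cap\fg_\sigma$ is an ideal of $\fg_\sigma$. Also, $\mathrm{Aut}(k)$ preserves $\fl_k$ and permutes the summands transitively. Suppose from now on that $\fl\ne\fg$. Then
\begin{equation}\label{meet}
\fl_k\cap\fg_\sigma=0\quad\text{for every }\sigma .
\end{equation}

\emph{Case} (U). The $F_v$-line $g_v\fh g_v^{-1}$ splits over $\bar\Q_p$ into lines lying in single summands. This contradicts \eqref{meet}.

\emph{Case} (R). The algebra $A_w$ contains a traceless $\R$-diagonalizable matrix $J\ne0$. The flow $\exp(tJ)$ preserves $\nu$ and centralizes $\fh$. So the map $\Gamma g\mapsto g_\infty^{-1}(\fl_g\otimes\R)g_\infty$ to the space of subspaces of $\fg\otimes\R$ is equivariant. Every orbit of the flow on that space converges. By Poincar\'e recurrence, almost every value of the map is a fixed point. This means that $J'=g_wJg_w^{-1}$ normalizes $\fl\otimes\R$. Then $[J',\fl\otimes\R]$ is a nonzero subspace of $(\fl\otimes\R)\cap\mathfrak{sl}_3(F_w)$, contradicting \eqref{meet}.

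\emph{Case} (C). View $F$ inside $F_v=\C$ through an embedding $\sigma$. The ideal $\fk=\fl_\C\cap(\fg_\sigma\oplus\fg_{\bar\sigma})$ of $\fl_\C$ contains $(g_vJg_v^{-1},\bar g_vJ\bar g_v^{-1})$ for all $J\in\fh$. By \eqref{meet} it is the graph of an automorphism $\theta$ of $\mathfrak{sl}_3(\C)$. Taking $J=\mathrm{diag}(1,1,-2)$ and comparing eigenvalues shows that $\theta$ is inner.

If some $\alpha\in\mathrm{Aut}(\C/F)$ moved $\bar\sigma$, then $[\fk,\alpha\fk]=\fg_\sigma$, contrary to \eqref{meet}. So $F$ is stable under complex conjugation and $\theta$ is defined over $F$. Write $\theta(m)=\gamma^{-1}m\gamma$ with $\gamma\in\GL_3(F)$. As $\fk$ is stable under complex conjugation, $\bar\gamma\gamma$ is a real scalar $b$. Replacing $\gamma$ by $b\gamma/\det\gamma$, we may assume $\bar\gamma\gamma=1$.

Choose $\xi_1\in F^3$ such that $\xi=\xi_1+\bar\xi_1\bar\gamma$ is nonzero; then $\xi\gamma=\bar\xi$. The matrix $d=g_v^{-1}\gamma\bar g_v$ commutes with $\fh$, so it is diagonal. The vector $z=\xi g_v$ satisfies $zd=\bar z$, and therefore $\pi(z)\det\gamma=\overline{\pi(z)}$. This is a null condition on $z$, and there are countably many pairs $(\gamma,\xi)$.
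\end{proof}

\subsection{Conclusion}
Almost every $H_0$-ergodic component $\nu'$ of $\nu$ satisfies the conclusion of Lemma \ref{generic}. In cases (R) and (C) it also has positive entropy, by Lemma \ref{entropy}.

Suppose that $\nu'(\Gamma Lg)>0$, where $L\subset G$ is the group of points of a proper $\Q$-subgroup $\mathbf L$ of $\mathrm{Res}_{F/\Q}\SL_3$. The lift of $\nu'$ to $G$ is $\sigma$-finite and gives positive mass to each coset $Lgh$ with $h\in H_0$. So the closed subgroup $H_0\cap g^{-1}Lg$ has countable index in $H_0$, and is therefore open. It follows that $\fl_{g'}\subset\mathrm{Lie}(\mathbf L)$ for all $g'\in Lg$, a contradiction.

By Theorem \ref{rigid}, $\nu'$ is Haar measure. Hence so is $\nu$, and Theorem \ref{adelic} is proved.\qed

\appendix
\section{Recollections on measure rigidity}

Theorem \ref{main} uses only the first of the two results below.

\begin{Theorem}[{\cite[Corollary 1.4]{EKL}}]\label{ekl}
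Let $\nu$ be a probability measure on $\SL_3(\Z)\backslash\SL_3(\R)$ that is invariant and ergodic under the positive diagonal group. If some element of that group has positive entropy, then $\nu$ is Haar measure.
\end{Theorem}

Let $v$ be a place of $F$ over $p\le\infty$. Put $\Q_\Sigma=\R\times\Q_p$, or $\Q_\Sigma=\R$ if $p=\infty$. Let $\mathbf G=\mathrm{Res}_{F/\Q}\SL_3$, and let $\Gamma$ be a congruence lattice in $G=\mathbf G(\Q_\Sigma)$.

\begin{Theorem}\label{rigid}
Let $\nu$ be a probability measure on $\Gamma\backslash G$ that is invariant and ergodic under $H_0\subset\SL_3(F_v)$. Assume that either
\begin{enumerate}
\item[(a)] $H_0=1+F_vn$ with $n\ne0$ and $n^2=0$, or
\item[(b)] $H_0$ is the diagonal subgroup of $\SL_3(\Q_p)$, and one of its elements has positive entropy.
\end{enumerate}
If $\nu(\Gamma\mathbf L(\Q_\Sigma)g)=0$ for all proper $\Q$-subgroups $\mathbf L\subset\mathbf G$ and all $g\in G$, then $\nu$ is Haar measure.
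\end{Theorem}

Case (a) is the theorem of Ratner \cite{Ratner} and Margulis--Tomanov \cite{MT}, in the arithmetic form \cite[Theorem 2]{Tomanov}. That form says that $\nu$ is the invariant measure on a translated orbit of a finite-index subgroup of some $\mathbf L(\Q_\Sigma)$.

Case (b) is a special case of \cite[Theorem 1.1]{EL}, which applies to a maximal split torus in a simple local factor. That theorem splits the algebraic support of $\nu$ into a torus, a part of rank-one factors, a part of zero entropy, and a part under which $\nu$ is invariant up to finite index. Here the algebraic support is the $\Q$-almost simple group $\mathbf G$, the rank is two and the entropy is positive, so only the last part occurs.

In both cases one concludes by noting that $G$ has no proper subgroup of finite index.

\begin{thebibliography}{99}

\bibitem{Duke} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.

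\bibitem{EKL} M. Einsiedler, A. Katok and E. Lindenstrauss, \emph{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. \textbf{164} (2006), 513--560.

\bibitem{EL} M. Einsiedler and E. Lindenstrauss, \emph{On measures invariant under tori on quotients of semisimple groups}, Ann. of Math. \textbf{181} (2015), 993--1031.

\bibitem{ELMV1} M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, \emph{Distribution of periodic torus orbits on homogeneous spaces}, Duke Math. J. \textbf{148} (2009), 119--174.

\bibitem{ELMV} M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, \emph{Distribution of periodic torus orbits and Duke's theorem for cubic fields}, Ann. of Math. \textbf{173} (2011), 815--885; arXiv:0708.1113.

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

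\bibitem{Lang} S. Lang, \emph{Algebraic Number Theory}, 2nd ed., Springer, 1994.

\bibitem{Mane} R. Ma\~n\'e, \emph{A proof of Pesin's formula}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 95--102.

\bibitem{MT} G. A. Margulis and G. M. Tomanov, \emph{Invariant measures for actions of unipotent groups over local fields on homogeneous spaces}, Invent. Math. \textbf{116} (1994), 347--392.

\bibitem{OAI} OpenAI, \emph{Equidistribution of prime-degree torus packets with arbitrary local type}, preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem{Ratner} M. Ratner, \emph{Raghunathan's conjectures for Cartesian products of real and $p$-adic Lie groups}, Duke Math. J. \textbf{77} (1995), 275--382.

\bibitem{Shiu} P. Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313} (1980), 161--170.

\bibitem{Stark} H. M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. \textbf{23} (1974), 135--152.

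\bibitem{Tomanov} G. Tomanov, \emph{Orbits on homogeneous spaces of arithmetic origin and approximations}, Adv. Stud. Pure Math. \textbf{26} (2000), 265--297.

\end{thebibliography}

\end{document}
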